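\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}

\begin{document}
\title{Planar sides of 5-separations in Haj\'os graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Haj\'os graph is a smallest graph that is not 4-colorable and has no $K_5$-subdivision. Xie, Xie, Yu and Yuan proved that a planar side of a 4-cut or 5-cut in such a graph is small or contains a special wheel. They later removed the wheel outcome for 4-cuts. We remove it for 5-cuts, and we also exclude the largest of their small graphs. Thus a planar side of a cut of size at most five has at most three vertices outside the cut. If it has more than one, it is one of three explicit graphs.
\end{abstract}

\section{Introduction}

A \emph{wheel} is formed by a cycle, its \emph{rim}, and a further vertex, its \emph{center}, with at least three neighbors on the rim. Take four of these neighbors in cyclic order and join the opposite pairs by disjoint paths outside the wheel. The result contains a subdivision of $K_5$. Ma and Yu \cite{MY} used this construction in 5-connected nonplanar graphs having a 5-cut with a planar side.

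Haj\'os conjectured that every graph with no $K_{k+1}$-subdivision is $k$-colorable. This is true for $k\le 3$, false for $k\ge 6$ \cite{Ca}, and open for $k=4,5$. For $k=4$, a counterexample with the fewest vertices is called a \emph{Haj\'os graph}. Such a graph is 4-connected \cite{YZ} but not 5-connected \cite{HWY}, and each of its 4-cuts leaves exactly two components \cite{SY}. In another direction, Gir\~ao et al.\ \cite{Dom} recently showed that every 5-chromatic graph contains a subdivision of $K_5$ or of the graph obtained by splitting one vertex of $K_5$ into two adjacent vertices of degree 3.

A \emph{$k$-separation} of $G$ is a pair $(G_1,G_2)$ of edge-disjoint subgraphs, neither contained in the other, with $G=G_1\cup G_2$ and $|V(G_1\cap G_2)|=k$. We call $G_1$ a \emph{planar side} if it can be drawn without crossings in a closed disc with $V(G_1\cap G_2)$ on the boundary. Xie, Xie, Yu and Yuan \cite{X1} studied planar sides in Haj\'os graphs for $k\le 5$. They showed that, apart from edges within the cut, such a side is one of a few graphs on at most nine vertices, unless it contains a wheel whose rim meets the cut only in neighbors of the center. The wheel outcome gives no bound on the size of the side. For $k=4$ they later removed it.

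\begin{theo}[\cite{X2}]\label{four}
If $G_1$ is a planar side of a 4-separation in a Haj\'os graph, then $|V(G_1)|\le 5$.
\end{theo}

To state the result for $k=5$, let $X\subseteq V(G)$ be nonempty, and let $N(X)$ be the set of vertices outside $X$ with a neighbor in $X$. Let $H_X$ be the graph on $X\cup N(X)$ formed by the edges with an end in $X$. We call $X$ a \emph{patch} if $H_X$ can be drawn without crossings in a closed disc, meeting the boundary exactly in $N(X)$. A patch always comes with such a drawing. The vertices of $N(X)$ are its \emph{terminals}, and their number is its \emph{order}.

A patch of order 5 has \emph{type} A, B or C if its terminals can be labeled $t_1,\dots,t_5$ in cyclic order (in either direction) so that $N(u_1)=\{u_2,t_1,t_2,t_3\}$ and, respectively,
\begin{itemize}
\item[A:] $X=\{u_1,u_2\}$ and $N(u_2)=\{u_1,t_1,t_4,t_5\}$;
\item[B:] $X=\{u_1,u_2\}$ and $N(u_2)=\{u_1,t_1,t_3,t_4,t_5\}$;
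\item[C:] $X=\{u_1,u_2,u_3\}$, $N(u_2)=\{u_1,u_3,t_1,t_3,t_4\}$ and $N(u_3)=\{u_2,t_1,t_4,t_5\}$.
\end{itemize}
A patch is \emph{small} if it is a single vertex or has one of these types.

\begin{theo}\label{main}
In a Haj\'os graph, every patch of order at most 5 is small. Consequently, if $G_1$ is a planar side of a separation $(G_1,G_2)$ of order at most 5, then $|V(G_1)\setminus V(G_2)|\le 3$ and $|V(G_1)|\le 8$.
\end{theo}

Types A, B and C are the two 7-vertex graphs and the 8-vertex graph of \cite{X1}. So the wheel outcome and the 9-vertex graph can both be deleted from the main theorem of \cite{X1}.

Section 2 treats small patches. Section 3 describes what prevents a wheel in a minimal counterexample from extending to a $K_5$-subdivision. Section 4 turns these obstructions into a 4-coloring. The reductions that add edges to one side follow \cite{X1}, where several cases of Lemmas~\ref{peel} and \ref{far} also occur. Lemma~\ref{rank} adapts a curve argument from \cite{X2}. Coloring the planar side after identifying boundary vertices is an idea of Birkhoff \cite{Bi}.

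Throughout, $G$ is a Haj\'os graph, and $u\sim v$ means that $u$ and $v$ are adjacent. By the Four Color Theorem \cite{FCT}, $G$ is not planar. To color vertices \emph{in order} is to give each in turn a color in $\{1,2,3,4\}$ missing from its colored neighbors.

\section{Small graphs}

\begin{lem}\label{basic}
The graph $G$ is 4-connected, and the following hold.
\begin{itemize}
\item[(i)] Every patch has order at least 4, and a patch of order 4 is a single vertex.
\item[(ii)] A patch of order at most 5 induces a connected subgraph.
\item[(iii)] Two adjacent vertices of degree 4 have at most one common neighbor.
\end{itemize}
\end{lem}

\begin{proof}
The connectivity is proved in \cite{YZ}. A patch $X$ of order at most 3 would satisfy $V(G)=X\cup N(X)$, making $G$ planar. For order 4, apply Theorem~\ref{four} to $(H_X,G-X)$. In (ii), two components would be patches with three common terminals, which cannot be drawn in the disc. In (iii), exactly two common neighbors give a two-vertex patch of order 4, and three force $G=K_5$.
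\end{proof}

Let $\Omega$ be a cyclically ordered set of vertices of a graph $J$. A \emph{cross} is a pair of disjoint paths, with no interior vertex in $\Omega$, whose ends lie in $\Omega$ and alternate in the cyclic order. We use the following form of the two paths theorem.

\begin{lem}[\cite{RS,Se}]\label{two}
Suppose that for every set $Z$ of at most three vertices, every component of $J-Z$ meets $\Omega$. Then $J$ has a cross, or $J$ can be drawn in a disc with $\Omega$ on the boundary in the given order.
\end{lem}

\begin{lem}\label{full}
No vertex $w$ of $G$ has $N(w)$ equal to the vertex set of a cycle.
\end{lem}

\begin{proof}
Otherwise apply Lemma~\ref{two} to $G-w$, with $\Omega=N(w)$ ordered along the cycle. A cross gives a $K_5$-subdivision, and a drawing makes $G$ planar.
\end{proof}

An \emph{$X$-fan} from $v$ to a set $T$ consists of paths from $v$ to all vertices of $T$, disjoint except for $v$, with interiors in $X$.

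\begin{lem}\label{claw}
Let $X\subseteq V(G)$, $r\in N(X)$ and $L\subseteq N(X)\setminus\{r\}$, with $|L|\ge 2$. Suppose that $r$ has an $X$-fan to each 2-subset of $L$, and that for each 4-subset $T$ of $L\cup\{r\}$ some vertex of $X$ has an $X$-fan to $T$. Then $G-X$ has a 4-coloring in which no vertex of $L$ has the color of $r$.
\end{lem}

\begin{proof}
Add to $G-X$ all missing edges from $r$ to $L$. By the minimality of $G$, it suffices to show that this graph has no $K_5$-subdivision. If a subdivision uses one or two new edges, replace them by paths through $X$. If it uses three or four, then $r$ is a branch vertex. Replace these edges by an $X$-fan from a vertex of $X$ to their ends in $L$, and also to $r$ if there are three. In each case $G$ contains a $K_5$-subdivision.
\end{proof}

\begin{lem}\label{peel}
Let $X$ be a patch of order 5.
\begin{itemize}
\item[(i)] If $|X|=2$, then $X$ has type A or B.
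\item[(ii)] If $|X|\ge 3$ and a terminal $t$ has only one neighbor $y$ in $X$, then $X-y$ is a patch of order 5. If $X-y$ is small, then $X$ has type C.
\end{itemize}
\end{lem}

\begin{proof}
In (i), the two vertices are adjacent and have degree at least 4. Hence they have a common neighbor, and by planarity at most two. One common neighbor gives type A, and two give type B.

In (ii), move $y$ to the boundary along $yt$. This shows that $X-y$ is a patch, of order 5 by Lemma~\ref{basic}. Suppose it is small, and label it as in the definition, with $y=t_i$. Since $X-y$ is connected, the neighbors of $y$ outside $X$ are $t$ and possibly $t_{i-1},t_{i+1}$. By symmetry we may take $i\in\{1,2,3\}$ for types A and C, and $i\in\{1,2,4\}$ for type B.

If $i=2$, then $y$ and $u_1$ contradict Lemma~\ref{basic}(iii).

\emph{Type A.} If $i=3$, then $y\sim t_2,t_4$. Apply Lemma~\ref{claw} with $r=t_4$ and $L=\{t_1,t_2\}$, using the paths $t_4u_2t_1$ and $t_4yt_2$. If $i=1$, then $y\sim t_2,t_5$ by Lemma~\ref{basic}(iii). Apply Lemma~\ref{claw} with $r=t_5$ and $L=\{t_2,t_3\}$, using $t_5yt_2$ and $t_5u_2u_1t_3$. In both cases give $u_1$ the color of $r$, and color $y,u_2$ in order. This colors $G$, a contradiction.

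\emph{Type B or C, with $i=1$.} Take $r=t_3$ and $L=\{t,t_2,t_5\}$. Let $P$ be $t_3u_2t_5$ in type B and $t_3u_2u_3t_5$ in type C. The fans from $r$ are
\[
\{t_3u_1t_2,\ t_3u_2yt\},\qquad \{t_3u_1yt,\ P\},\qquad \{t_3u_1t_2,\ P\}.
\]
Also $y$ has an $X$-fan to $L\cup\{r\}$; in type B this uses that $y\sim t_2$ or $y\sim t_5$. Apply Lemma~\ref{claw}, give $y$ the color of $t_3$, and color $u_3$ (if present), $u_2,u_1$ in order, a contradiction.

\emph{Type C, with $i=3$.} If $y\sim t_4$, then $u_2$ contradicts Lemma~\ref{full}. Otherwise $y$ and $u_1$ contradict Lemma~\ref{basic}(iii).

The remaining case is type B with $i=4$. Then $y\sim t_3,t_5$, and $X$ has type C with terminals $t_3,t_2,t_1,t_5,t$.
\end{proof}

\section{Wheels}

Suppose that Theorem~\ref{main} fails. In this section and the next, $X$ is a patch of order at most 5 that is not small, with $|X|$ minimum. By Lemmas~\ref{basic} and \ref{peel}, $X$ has order 5, $|X|\ge 3$, and
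\[
\text{every terminal has at least two neighbors in } X.
\]
Let $H=H_X$ be drawn in the disc $\Delta$, and let $S=\{a,b,c,d,e\}$ be the terminals in cyclic order.

Adding the five boundary segments as edges makes $H$ a 3-connected plane graph, because $X$ is connected and $G$ is 4-connected. Hence its faces are bounded by induced cycles, and two faces share at most one vertex or one edge. We consider only faces in $\Delta$, and write $v\in f$ if $v$ is incident with the face $f$. Two faces \emph{meet} if they share a vertex. The five \emph{outer} faces $O_{ab},\dots,O_{ea}$ are those along the boundary segments; each contains two terminals and some vertex of $X$. The other faces are \emph{inner}, and each contains at most one terminal.

A \emph{curve} is a simple closed curve in $\Delta$ meeting $H$ only in vertices and whole edges. We write $[v_1,\dots,v_k]$ for a curve with these $k$ vertices, and call it a \emph{$k$-curve}. Between successive vertices it follows an edge, crosses a face, or follows the boundary of $\Delta$. By planarity, every connected set $A\subseteq X$ lies inside a curve whose vertices are in $N(A)$. The vertices inside a curve, if any, form a patch. This gives the following rule, which we use without further mention.

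\begin{quote}
No vertex lies inside a curve with at most three vertices. At most one vertex lies inside a 4-curve, and it is adjacent to all four vertices of the curve. The vertices inside a 5-curve, if any, form a small patch, unless the curve consists of the five terminals.
\end{quote}

\begin{lem}\label{curves}
\begin{itemize}
\item[(i)] Let $\gamma=[w,p,z_1,\dots,z_j,q]$, with $w\in X$ and $0\le j\le 2$. At most $j$ edges at $w$ other than $wp,wq$ run inside $\gamma$, unless $j=2$ and $\gamma$ encloses a patch of type C with $t_1=w$.
\item[(ii)] Let a 5-curve enclose a small patch $A$ containing $w$, and cross a face $f\ni w$ once, between $t$ and $t'$. If $w$ is not adjacent to both $t$ and $t'$, then $A=\{w\}$, or $A$ has type A and $\{t,t'\}=\{t_3,t_4\}$.
\end{itemize}
\end{lem}

\begin{proof}
Part (i) is clear for $j=0$. For $j=1$, a vertex inside $\gamma$ is adjacent to $p$ and $q$, and so separates $w$ from $z_1$. For $j=2$, an edge $wz_i$ inside $\gamma$ reduces us to the earlier cases. If there is none, count the neighbors of $w$ in a small patch.

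In (ii), apart from the stated exceptions, $t$ and $t'$ have a common neighbor $y\in A$. Then $w$ is on or inside the 3-curve $[t,y,t']$, so $w=y$.
\end{proof}

\begin{lem}\label{near}
If $v\in X$ lies on an outer face $O$, then $v$ shares no face with a terminal not on $O$. In particular, $v$ lies on no other outer face. Moreover, no vertex of $X$ is adjacent to two nonconsecutive terminals.
\end{lem}

\begin{proof}
Let $O=O_{cd}$. If $v$ shares a face with $b$, then the curve $[b,c,v]$ shows that $c$ has only one neighbor in $X$. The terminal $e$ is symmetric to $b$. If $v$ shares a face with $a$, or if $v$ is any vertex of $X$ adjacent to $a$ and $c$, there is a curve $[a,b,c,v]$. The two neighbors of $b$ must then be $v$ and a vertex $y$ inside it. But the path $ayc$ separates $b$ from $v$.
\end{proof}

For $r\in S$, an \emph{$r$-coloring} is a 4-coloring of $G-X$ in which $r$ is the only terminal of color 4. An \emph{$\emptyset$-coloring} is one in which no terminal has color 4.

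\begin{lem}\label{colorings}
There is an $\emptyset$-coloring, and there is an $r$-coloring for every $r\in S$.
\end{lem}

\begin{proof}
Given $t\in S$, take $v\in X$ on the outer face opposite $t$, so that $v\not\sim t$. If $v$ has no $X$-fan to $S-t$, then by Menger's theorem it lies inside a curve consisting of at most three vertices and possibly $t$. This forces $v\sim t$. So the fan exists.

Suppose that $r$ has no $X$-fan to two other terminals $s,s'$. Then some vertex $z$ separates $r$ from them in $H[X\cup\{r,s,s'\}]$. A neighbor of $r$ in $X-z$ lies inside a curve whose vertices are among $r$, $z$ and the two remaining terminals. It is therefore adjacent to three terminals, contrary to Lemma~\ref{near}.

Lemma~\ref{claw} now gives the $r$-coloring. Next replace $X$ by one vertex adjacent to all of $S$. A $K_5$-subdivision in this smaller graph uses zero, two or four edges at the new vertex, and so yields one in $G$. Hence the smaller graph is 4-colorable, which gives the $\emptyset$-coloring.
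\end{proof}

\begin{lem}\label{far}
No inner face meets two nonconsecutive outer faces.
\end{lem}

\begin{proof}
Suppose that an inner face contains $x\in O_{ab}$ and $z\in O_{cd}$. By Lemma~\ref{near}, $x,z\in X$, $b\not\sim z$ and $c\not\sim x$. So $[b,x,z,c]$ encloses a vertex $y$, with $N(y)=\{b,c,x,z\}$. The set $A=X\setminus\{x,y,z\}$ lies inside $[e,a,x,z,d]$ and contains at least two neighbors of $e$. Thus $A$ has type A, B or C. Up to symmetry there are two cases.

\emph{Case 1: $(t_1,\dots,t_5)=(e,a,x,z,d)$.} Take a $b$-coloring, give color 4 to $u_1$ and $z$, and color $u_3$ (if present), $u_2,x,y$ in order.

\emph{Case 2: $A$ has type C and $(t_1,\dots,t_5)=(x,a,e,d,z)$.} Suppose $z\sim x$. If also $z\sim d$, then $u_3$ contradicts Lemma~\ref{full}; if not, then $y$ and $z$ contradict Lemma~\ref{basic}(iii). So $z\not\sim x$. Take a $d$-coloring, give color 4 to $u_1$ and $y$, and color $x,u_2,u_3,z$ in order.

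In both cases $G$ is 4-colorable, a contradiction.
\end{proof}

Every edge of $H$ lies on an inner face, so Lemma~\ref{far} also forbids edges between nonconsecutive outer faces.

\begin{lem}\label{cross}
The terminals can be named so that, with $\Omega=S$, the graph $G-X$ has a cross with ends $a,b,c,d$ and a cross with ends $a,b,c,e$.
\end{lem}

\begin{proof}
As $G$ is 4-connected and nonplanar, Lemma~\ref{two} gives a cross in $G-X$. Label the terminals $s_1,\dots,s_5$ cyclically so that its paths are $Q_1$ from $s_1$ to $s_3$ and $Q_2$ from $s_2$ to $s_4$. Let $K$ be the component of $G-X-\{s_1,s_4\}$ containing $s_5$.

If $K$ misses $Q_1\cup Q_2$, then $K=\{s_5\}$ by 4-connectivity. Then $X\cup\{s_5\}$ is a patch of order 4, which is impossible. So, by symmetry, some path in $K$ joins $s_5$ to $Q_1-s_1$ and avoids $Q_2$. This gives a cross with ends $s_2,s_3,s_4,s_5$. Put $(a,b,c,d,e)=(s_2,s_3,s_4,s_5,s_1)$.
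\end{proof}

Fix these names. The reflection exchanging $a$ with $c$ and $d$ with $e$ preserves all our assumptions.

A \emph{hub} is a vertex $w\in X$ on no outer face. The boundaries of the faces at $w$ form a wheel with center $w$. Let $U=U(w)$ be the set of rim vertices not adjacent to $w$, and call these vertices \emph{free}. Each free vertex lies on exactly one face at $w$. We note that
\begin{equation}\tag{$*$}
\parbox{0.85\textwidth}{if a free vertex $p$ lies on the face $f$ at $w$, and a rim vertex $q$ shares a face with $p$, then $q\in f$.}
\end{equation}
Indeed, otherwise a 3-curve $[w,p,q]$ separates the two neighbors of $w$ on $f$.

\begin{lem}\label{rank}
If $w$ is a hub and $Z\subseteq V(H)-w$ has at most three vertices, then $H-(Z\cup U)$ has a path from $w$ to $S$.
\end{lem}

\begin{proof}
Otherwise $w$ lies inside a curve $\gamma$ with at most three non-free vertices. Choose $\gamma$ meeting $H$ only in vertices, and in as few as possible. Since $w$ is not adjacent to four of them, $\gamma$ has at least five vertices, so at least two are free.

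Nonconsecutive vertices of $\gamma$ share no face, since a shortcut through that face would give a shorter curve around $w$. If two consecutive vertices lie on a face at $w$, we route $\gamma$ through that face. This moves no vertex from one side to the other, because two faces with two common vertices share the edge between them.

Join $w$ to each free vertex of $\gamma$ by an arc through a face at $w$. These arcs divide the inside of $\gamma$ into sectors, and every edge at $w$ lies in one of them.

Suppose that each sector has at most two non-free vertices of $\gamma$. Since $d(w)\ge 4$, Lemma~\ref{curves}(i) shows that some sector encloses a patch $A$ of type C with $t_1=w$, and that $w$ has exactly one further neighbor, in another sector. Then $A\cup\{w\}$ is a four-vertex patch contradicting Lemma~\ref{peel}(ii).

So one sector has three non-free vertices, and the others contain no edge at $w$. All free vertices of $\gamma$ then lie on one face at $w$. Hence there are exactly two, they are not both terminals, and $\gamma$ is a 5-curve. As $w$ is adjacent to neither of them and $d(w)\ge4$, this contradicts Lemma~\ref{curves}(ii).
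\end{proof}

Consider arcs in $\Delta$ from the open boundary segment $ea$ to the open boundary segment $cd$ with the following properties. The arc meets $H$ only in vertices, it has $w,d,e$ strictly on one side, and at most two of its vertices are non-free. A \emph{barrier} for $w$ is such an arc with as few vertices as possible. Every path in $H$ from $w$ to $\{a,b,c\}$ meets it.

\begin{lem}\label{barrier}
Every hub $w$ has a barrier. If $v_1,\dots,v_k$ are its vertices in order, then only $v_1$ lies on $O_{ea}$, only $v_k$ lies on $O_{cd}$, and nonconsecutive vertices share no face.
\end{lem}

\begin{proof}
Add a vertex $v^*$ adjacent to $d$ and $e$. Suppose there are four disjoint paths from $N(w)$ to $\{a,b,c,v^*\}$ avoiding $U\cup\{w\}$. We may assume that each meets the rim only in its first vertex. Delete $v^*$. By planarity, the paths leave the rim in the same cyclic order as they end on the boundary. With the wheel and one of the crosses of Lemma~\ref{cross}, they form a $K_5$-subdivision.

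So, by Menger's theorem, there is a set $Z$ of at most three vertices such that $Z\cup U$ separates $w$ from $\{a,b,c,v^*\}$. Lemma~\ref{rank} gives $v^*\in Z$. Applied to $Z-v^*+d$ and $Z-v^*+e$, it also shows that the component of $H-(Z\cup U)$ containing $w$ contains both $d$ and $e$. By planarity, the required arc can be drawn through neighbors of this component.

If one of the remaining assertions failed, a shortcut would give either an admissible arc with fewer vertices, or a curve around $w$ contradicting Lemma~\ref{rank}.
\end{proof}

As before, we route a barrier through a face at $w$ whenever two consecutive vertices lie on that face. By $(*)$, consecutive free vertices of a barrier lie on one face at $w$.

\section{5-Separations}

We first show how the Four Color Theorem will be used.

\begin{lem}\label{fct}
Let $\sigma$ be an $r$-coloring or an $\emptyset$-coloring, and let $t,t'$ be consecutive terminals other than $r$. Let $I\subseteq X$ be an independent set with no neighbor of $r$, whose vertices lie on outer faces other than $O_{tt'}$. Then $\sigma$ extends to a map $V(G)\to\{1,2,3,4\}$ that gives color 4 to $I$ and is proper, except possibly on edges between $X\setminus I$ and $S\setminus\{r,t,t'\}$. We may also require that two given nonadjacent vertices of $X\setminus I$ on a common inner face receive the same color.
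\end{lem}

For an $\emptyset$-coloring, references to $r$ are to be ignored.

\begin{proof}
Delete from $H$ the terminals other than $r,t,t'$. Identify the two given vertices, if any, through their common face. Identify $I\cup\{r\}$ into one vertex $r^*$ through the outside of the disc. Join $r^*$ to $t$ and $t'$. Finally, identify $t$ with $t'$ if $\sigma(t)=\sigma(t')$, and join them otherwise. The resulting graph is planar and loopless. Take a 4-coloring of it, and permute the colors so that $r^*$ has color 4 and $t,t'$ are colored as in $\sigma$.
\end{proof}

We refer to this as \emph{using} $(r;t,t';I)$. To \emph{recolor} a list of vertices afterwards is to uncolor all of them and then color them in order.

\begin{lem}\label{start}
Suppose that a barrier for a hub $w$ starts with a neighbor $v_1$ of $w$. Then $v_1\in X$ and $v_1\sim e$. Moreover, there are vertices $\ell$, $s\in X$ and $q\in X$, with $q\in O_{cd}$, such that
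\[
N(w)=\{e,v_1,\ell,s\},\qquad N(s)=\{e,w,q,d\},\qquad N(d)\cap X=\{s,q\}.
\]
\end{lem}

\begin{proof}
The hub $w$ is not adjacent to both $d$ and $e$, since otherwise $[d,e,w]$ would show that $w\in O_{de}$.

Suppose that $v_k$ is not free. By Lemmas~\ref{near} and \ref{far}, $k\ge 3$, and $v_2,\dots,v_{k-1}$ are free. By $(*)$, the vertices $v_1,\dots,v_{k-1}$ lie on one face at $w$, so $k=3$. Apply Lemma~\ref{curves}(ii) to $[e,v_1,v_2,v_3,d]$ and the pair $v_1,v_2$. Since $w\sim v_1$ and $w\not\sim v_2$, both outcomes make $w$ adjacent to $d$ and $e$, a contradiction.

So $q=v_k$ is free. Join $w$ to the free vertices of the barrier by arcs through faces at $w$. With the edge $wv_1$, these arcs divide the region between $w$ and the barrier into sectors. Apart from $v_1$, the barrier has at most one non-free vertex. Hence, by Lemma~\ref{curves}(i), at most one edge at $w$ runs inside this region. By Lemma~\ref{far} there is one, say $w\ell$.

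The two faces at $w\ell$ give a curve $[e,v_1,\ell,q,d]$ with $w$ inside. Apply Lemma~\ref{curves}(ii) to the pair $\ell,q$. The enclosed patch is not $\{w\}$, so it has type A, with $u_1=w$ and $(t_1,\dots,t_5)=(e,v_1,\ell,q,d)$. Put $s=u_2$. The path $esq$ separates $d$ from $v_1$ and $\ell$, so the two neighbors of $d$ in $X$ are $s$ and $q$. Finally, $[e,v_1,w]$ encloses no vertex, so $ev_1$ is an edge of $H$, and $v_1\in X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $x$ and $y$ be the neighbors of $b$ in $X$ on $O_{ab}$ and $O_{bc}$, respectively. Let $p$ be the neighbor of $a$ in $X$ on $O_{ea}$, and $p'$ the neighbor of $c$ in $X$ on $O_{cd}$. By Lemma~\ref{far}, the only possible edges among these four vertices are $px$, $xy$ and $yp'$.

\begin{itemize}
\item[(1)] Let $w$ be a hub adjacent to $s\in\{b,x\}$. List the edges at $s$ in order, starting with the edge of $O_{ab}$ that leads toward $a$ and ending with the other edge of $H$ at $s$ that lies on an outer face. Suppose that $sw$ is preceded by an edge $ss'$ with $s'\in X$ and $s'\notin O_{ea}$. Let $h$ be the first vertex of a barrier for $w$ that lies in $\{s,b\}$. Then some non-free vertex precedes $h$.
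\end{itemize}
The vertex $h$ exists because of the path $wb$ or $wxb$, and $h\ne v_1$. Suppose that all vertices before $h$ are free. The curve $[a,s,w,v_1]$, a 3-curve if $v_1=a$, encloses $s'$. So $v_1\ne a$ and $s'\sim a,w,v_1$. The barrier meets the path $ws'a$ but does not contain $a$. Hence it contains the non-free vertex $s'$, which must come after $h$. As $s'\sim v_1$, this contradicts Lemma~\ref{barrier}. $\Box$

\begin{itemize}
\item[(2)] Each of $a,b,c$ has exactly two neighbors in $X$.
\end{itemize}
If one of them has three, then a neighbor $w$ that is neither first nor last is a hub, by Lemma~\ref{near}. If $w\sim b$, then by (1) and its reflection a barrier for $w$ has non-free vertices before and after $b$. With $b$ this makes three, which is impossible. If $w\sim a$, then a barrier starts with $a$, contrary to Lemma~\ref{start}. The terminal $c$ is symmetric to $a$. $\Box$

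\medskip
For $t\in\{a,b,c\}$, let $f_t$ be the unique inner face at $t$.

\begin{itemize}
\item[(3)] We have $x\sim a$. If $x\not\sim p$, then either $d(x)=4$, or $x\sim y$ and $d(y)=4$.
\end{itemize}
Let $x_1,\dots,x_m$ be the neighbors of $x$ in $X$, in order around $x$, starting on $f_b$ and moving away from $xb$. If $m\le 2$, then $x\sim a$ and $d(x)=4$. So assume $m\ge 3$. We may also assume that $x\not\sim a$ or $x\not\sim p$. In the first case $x_m\in O_{ab}$. In the second, $x_m\in O_{ea}$ would give $x_m=p$, by the curve $[a,x,x_m]$. So in both cases $x_m\notin O_{ea}$.

Put $w=x_{m-1}$. The curves $[b,x,w]$ and $[a,x,w]$ show that $w\notin O_{bc}$ and $w\notin O_{ea}$. Also $w\notin O_{ab}$, as faces are bounded by induced cycles. With Lemma~\ref{far}, this shows that $w$ is a hub. Since $w\ne x_1$, we have $w\notin f_b$, so $b$ is not free.

Apply (1) with $s=x$ and $s'=x_m$. All barrier vertices after $h$ are then free. They lie on one face $f$ at $w$, which meets $O_{cd}$, so $x,b\notin f$. Let $q$ be the vertex following $h$. By $(*)$, $h\ne x$, so $h=b$. The curve $[b,x,w,q]$ separates the two neighbors of $w$ on $f$, and hence encloses one vertex. This vertex is adjacent to $b$, so it is $y$. Thus $N(y)=\{b,x,w,q\}$, $y=x_1$, $w=x_2$ and $m=3$. If $x\not\sim a$, then $x$ and $y$ contradict Lemma~\ref{basic}(iii). $\Box$

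\medskip
By (2), (3) and reflection, the neighbors of $a,b,c$ in $X$ are $\{p,x\}$, $\{x,y\}$ and $\{y,p'\}$, respectively.

In (4)--(6), suppose that $x\sim p$. Then $f_a$ is the triangle $axp$. Let $w_1=x,w_2,\dots,w_n$ be the neighbors of $p$ not on $O_{ea}$, in order; here $n\ge2$. By Lemma~\ref{far}, each $w_i$ with $i\ge 2$ is a hub or lies on $O_{de}$. Moreover $w_2$ is a hub, because it shares an inner face with $x$.

\begin{itemize}
\item[(4)] Let $w\in\{w_2,w_3\}$ be a hub. Either $N(x)=\{a,b,p,w\}$, or some face $f$ at $w$ meets $O_{cd}$ and contains a vertex $y'\in f_b$ such that
\begin{itemize}
\item $y'$ is free, or $y'=y$ and $f=f_c$; and
\item $y'=y$ or $y\sim p'$.
\end{itemize}
\end{itemize}
A barrier for $w$ meets the path $wpa$, so it starts with $p$ or $a$. Note that $a$ is not free. If $v_1=a$, then $v_2\in\{x,b\}$, and when $v_2=x$ we may replace $a$ by $p$.

Suppose $v_1=p$, and take $s,q$ from Lemma~\ref{start}. The curve $[p,w,e]$ shows that $w=w_n$, so $N(p)\subseteq\{a,e,x,w_2,w\}$. Use $(e;b,c;\{x,q\})$ and recolor $p,w,s$. This colors $G$, a contradiction.

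So $(v_1,v_2)=(a,b)$. If $b$ is free, then $[p,a,b,w]$ encloses $x$, giving the first outcome. Otherwise $v_3,\dots,v_k$ are free and lie on one face $f$ at $w$. This face meets $O_{cd}$, so it misses $O_{ab}$. If $c\in f$, then $f=f_c$, and we take $y'=y$. Otherwise $v_3\in f_b$, and we take $y'=v_3$. If $v_3\ne y$, then $v_3\notin O_{cd}$ by Lemma~\ref{far}, so $k=4$. The curve $[b,v_3,v_4,c]$ encloses $y$, so $y\sim v_4$, and $[y,v_4,c]$ shows that $v_4=p'$. $\Box$

\begin{itemize}
\item[(5)] $N(x)=\{a,b,p,w_2\}$.
\end{itemize}
Suppose not, and apply (4) to $w=w_2$. Let $\gamma=[p,x,y',w]$, crossing $f_b$ and $f$. A vertex inside $\gamma$ would be a neighbor of $p$ between $w_1$ and $w_2$, so there is none. Hence $N(x)\subseteq\{a,b,p,y',w\}$, and so $x\sim y'$.

Now $x$ is on the rim of $w$ but not on $f$, so by $(*)$ the vertex $y'$ is not free. Therefore $y'=y\sim w$ and $f=f_c$. Also $x\sim w$, since otherwise $p$ and $y$ share an inner face. Thus
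\[
N(x)=\{a,b,p,w,y\},\qquad N(y)=\{b,c,x,w\}.
\]

The set $A=X\setminus\{p,x,y,w\}$ is the patch inside $[e,p,w,c,d]$, and it is small. The only neighbor of $c$ in $A$ is $p'$, which is adjacent to neither $p$ nor $e$. Hence $|A|\ge 2$, and we may label $A$ so that $u_1=p'$, $t_2=c$ and $\{t_1,t_3\}=\{w,d\}$. Since $A$ is connected, $w$ is adjacent to neither $d$ nor $e$.

If $A$ has type C and $t_1=d$, then $N(u_2)$ is the vertex set of the cycle $du_1wpu_3d$, contrary to Lemma~\ref{full}. In every other case, take a $c$-coloring, give color 4 to $x$ and $u_2$, and color $p$, $u_3$ (if present), $w,y,p'$ in order. This colors $G$, a contradiction. $\Box$

\begin{itemize}
\item[(6)] The assumption $x\sim p$ is impossible.
\end{itemize}
By (5), $x\not\sim y$. If $y\sim p'$, then $d(y)=4$ by the reflection of (5). We then color $G$ by using $(b;d,e;\{p,p'\})$ and recoloring $x,y$. So $y\not\sim p'$. By Lemma~\ref{basic}(iii) applied to $x$ and $p$, we have $n\ge 3$.

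Suppose that $w_3$ is a hub. Then (4) gives a face $f$ that contains $w_3$ and $y$ and meets $O_{cd}$. The curve $[p,x,y,w_3]$ encloses $w_2$, so $N(w_2)=\{p,x,y,w_3\}$. The part of the disc cut off at $c$ by crossing $f$ from $y$ to $O_{cd}$ is bounded by a curve with at most three vertices. It follows that $N(y)\subseteq\{b,c,w_2,w_3\}$. We color $G$ by using $(b;d,e;\{p,p'\})$ and recoloring $y,w_2,x$, a contradiction.

So $w_3\in O_{de}$. The curve $[p,w_3,e]$ shows that $N(p)=\{a,x,w_2,w_3,e\}$. If $w_2\not\sim w_3$, use $(e;c,d;\{x,y\})$, requiring $w_2$ and $w_3$ to have the same color, and recolor $p$. This colors $G$.

Hence $w_2\sim w_3$. As $w_2\in f_b$, there is a curve $[b,w_2,w_3,d,c]$. It encloses a small patch in which $c$ has exactly two neighbors, namely the nonadjacent vertices $y$ and $p'$. No small patch has such a terminal. $\Box$

\medskip
By (6) and its reflection, $x\not\sim p$ and $y\not\sim p'$. If $x\not\sim y$, then using $(\emptyset;d,e;\{p,x,y,p'\})$ colors $G$. If $x\sim y$, then by (3) and reflection we may assume that $d(y)=4$. Use $(c;d,e;\{p,x\})$ and recolor $y$, which is possible because its neighbors $c$ and $x$ both have color 4. In either case $G$ is 4-colorable, a contradiction.

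Thus every patch of order at most 5 is small. The statement about separations follows, since $V(G_1)\setminus V(G_2)$ is empty or is such a patch.
\end{proof}

\section{Conclusion}

Theorem~\ref{main} reduces the planar sides of cuts of size at most five in a Haj\'os graph to single vertices and three explicit configurations. The strongest statement of this kind, matching the 5-connected case in \cite{MY}, would be that only single vertices occur. We have not been able to exclude types A, B and C, and Haj\'os' conjecture for $K_5$ remains open.

Each of the three types contains a vertex of degree 4 lying in a triangle, and types B and C contain $K_4$ minus an edge. So the strongest statement would follow if no vertex of degree 4 in a Haj\'os graph lies in a triangle. Excluding $K_4$ minus an edge, which is the aim stated in \cite{X1,X2}, would leave only type A.

\end{document}
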